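# A short proof of the exit-time asymptotics for ordered random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Denisov and Wachtel proved that $k\ge3$ independent centred random walks stay in strict order up to time $n$ with probability asymptotic to $\varkappa V(x)n^{-k(k-1)/4}$, where $0<V(x)<\infty$. They assume $k-1$ moments, or slightly more than two if $k=3$. We give a short proof under the same assumptions. It uses Hölder's inequality, Rolle's theorem and the ordinary central limit theorem. No coupling with Brownian motion, local limit theorem, large deviation bound or potential theory is needed.

## 1. Introduction

Fix $k\ge3$ and put $r=k-1$ and $p=k(k-1)/2$. Let $\xi_n^{(j)}$, for $n\ge1$ and $1\le j\le k$, be independent copies of a random variable $\xi$ with
$$
E\xi=0,\qquad E\xi^2=1,\qquad E|\xi|^\alpha<\infty,
$$
where $\alpha=k-1$ if $k\ge4$, and $\alpha$ is some number greater than $2$ if $k=3$. Thus $\alpha\ge r$ and $\gamma:=\frac12-\frac1\alpha>0$.

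Let $S_n\in\mathbb R^k$ have coordinates $S_n^{(j)}=\xi_1^{(j)}+\dots+\xi_n^{(j)}$. Under $P_x$, let $X_n=x+S_n$. Define
$$
W=\{x\in\mathbb R^k:x_1<\dots<x_k\},\qquad \tau=\inf\{n\ge1:X_n\notin W\},\qquad \Delta(x)=\prod_{i<j}(x_j-x_i).
$$
Let $\mu$ be the finite measure on $W$ given by
$$
\mu(dz)=K\,\Delta(z)e^{-|z|^2/2}\,dz,\qquad K=(2\pi)^{-k/2}\prod_{j=0}^{k-1}\frac1{j!},
$$
and put $\varkappa=\mu(W)$.

**Theorem** (Denisov and Wachtel [2, Theorem 1]). *For every $x\in W$, the variable $\Delta(X_\tau)$ is $P_x$-integrable, the number*
$$
V(x)=\Delta(x)-E_x\Delta(X_\tau)
$$
*is strictly positive, and*
$$
P_x(\tau>n)\sim\varkappa V(x)\,n^{-k(k-1)/4}\qquad(n\to\infty).
$$

### Previous work

Eichelsbacher and König [1] first proved this statement, for steps with many more moments and under a regularity assumption. They combined a generalised Karlin–McGregor formula with an asymptotic expansion in the local limit theorem.

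Denisov and Wachtel [2] obtained the assumptions above and showed that the exponent $k-1$ cannot be lowered for $k\ge4$. Their construction of $V$ uses an auxiliary stopping time and its harmonic function, stretched-exponential bounds on the time the walks need to separate, Fuk–Nagaev inequalities, and two iterations over the scales $n\mapsto n^{1-\varepsilon}$. They obtain the asymptotics from a Komlós–Major–Tusnády type coupling and estimates for Brownian motion in a cone.

The later proofs for general cones [3, 4, 5] require a moment whose order is the degree of the Brownian harmonic function. Here that degree is $k(k-1)/2$, so they do not give the Theorem. An explicit superharmonic function is constructed in [6], for continuous-time walks with exponential moments and a condition such as log-concavity. Chambers of types C and D are treated under optimal moment assumptions in [7]. In one dimension, exit asymptotics can be derived from the functional central limit theorem; see [8, Section 5].

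### What is new

The contribution is the proof, which has two steps.

1. **One recursion gives both finiteness and positivity of $V$** (Sections 2 and 3). We add $\sqrt n$ to every factor of $\Delta$ and compare times $n/2$ and $n$. One Hölder estimate controls both the overshoot and the mass near the boundary of $W$, with no truncation. We never wait for the walks to separate.

2. **The asymptotics follow by dominated convergence** (Section 4). By Rolle's theorem, a smooth antisymmetric function equals $\Delta$ times one of its own derivatives at an intermediate point. This extracts the factor $n^{-p/2}$ exactly, before any approximation is made. The central limit theorem, with no error rate, then suffices.

Several ingredients come from earlier work. The martingale property of $\Delta$ is from [9]. Bounding the overshoot by the last jump appears in [1, 2]. Identity (10) below is the formula of [1, Proposition 2.1(i)], integrated against a test function. Our weight appears in [2] with a constant in place of $\sqrt n$, and time-dependent shifts appear in [4]. Iterating over scales, and proving positivity first far from the boundary, are ideas used in [2]. No result of these papers is assumed below.

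### Preliminaries

Constants $C$ may change from line to line and depend only on $k$, $\alpha$ and the law of $\xi$. We use the textbook bound given by the Doob and Marcinkiewicz–Zygmund inequalities: since $r\ge2$ and $E|\xi|^r<\infty$,
$$
\Big\|\max_{l\le n}|S_l^{(j)}|\Big\|_r\le C\sqrt n. \tag{1}
$$

If $q_j$ is a monic polynomial of degree $j-1$ for $1\le j\le k$, column operations give $\det(q_j(x_i))=\det(x_i^{j-1})=\Delta(x)$. Take $q_j(t)=E(t+\xi)^{j-1}$. By independence of the rows, $E\Delta(x+S_1)=\Delta(x)$, so $\Delta(X_n)$ is a martingale. Stopping it at $\tau\wedge n$ gives
$$
v_n:=E_x[\Delta(X_n);\tau>n]=\Delta(x)-E_x[\Delta(X_\tau);\tau\le n]. \tag{2}
$$

## 2. Estimates on one time scale

For $n\ge1$ and $y\in\mathbb R^k$, put
$$
F_n(y)=\prod_{i<j}\big(\sqrt n+|y_j-y_i|\big),\qquad d(y)=\min_{i<k}|y_{i+1}-y_i|.
$$
Clearly $F_n\ge\max(n^{p/2},|\Delta|)$, and $F_m\le F_n\le(n/m)^{p/2}F_m$ for $m\le n$. Also,
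$$
F_n(y)\le(1+1/\delta)^p\,\Delta(y)\qquad\text{if }y\in W\text{ and }d(y)\ge\delta\sqrt n. \tag{3}
$$

**Lemma 1.** *For all $y\in W$ and $n\ge1$:*

(a) $E_yF_n(X_n)\le CF_n(y)$.

(b) $E_y[|\Delta(X_\tau)|;\tau\le n]\le Cn^{-\gamma}F_n(y)$.

(c) *For each $\delta\in(0,1]$ there is $N(\delta)\ge2$, independent of $y$, such that if $n\ge N(\delta)$ and $n/2\le l\le n$, then*
$$
E_y[F_n(X_l);\,d(X_l)\le\delta\sqrt n]\le C\delta^{1/r}F_n(y).
$$

*Proof.* Let $Z_j=1+n^{-1/2}\max_{l\le n}|S_l^{(j)}|$. These variables are independent, and $EZ_j^r\le C$ by (1). Since $1\le Z_i+Z_j-1\le Z_iZ_j$, for all $l\le n$ we have
$$
\sqrt n+|X_l^{(j)}-X_l^{(i)}|\le\big(\sqrt n+|y_j-y_i|\big)Z_iZ_j. \tag{4}
$$
Each index belongs to $r$ pairs. Multiplying (4) over all pairs gives $F_n(X_n)\le F_n(y)\prod_jZ_j^r$, which proves (a).

Now multiply (4) over all pairs except $(i,i+1)$. The product of the left-hand sides is at most
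$$
n^{-1/2}F_n(y)\,R_i,\qquad\text{where }R_i=(Z_iZ_{i+1})^{r-1}\prod_{j\ne i,i+1}Z_j^r.
$$
The missing factor leaves room for Hölder's inequality. If $Y\ge0$ depends only on the walks $i$ and $i+1$, then by independence
$$
E[YR_i]\le C\,E\big[Y(Z_iZ_{i+1})^{r-1}\big]\le C\|Y\|_r\big(EZ_i^r\,EZ_{i+1}^r\big)^{(r-1)/r}\le C\|Y\|_r. \tag{5}
$$

(b) On $\{\tau\le n\}$, some gap $X^{(i+1)}-X^{(i)}$ is positive at time $\tau-1$ and nonpositive at time $\tau$. Its modulus at time $\tau$ is therefore at most
$$
Y_i=\max_{l\le n}|\xi_l^{(i+1)}-\xi_l^{(i)}|.
$$
Hence $|\Delta(X_\tau)|\le n^{-1/2}F_n(y)\sum_iY_iR_i$ on $\{\tau\le n\}$. Bounding the maximum by a sum gives $EY_i^\alpha\le Cn$, so $\|Y_i\|_r\le\|Y_i\|_\alpha\le Cn^{1/\alpha}$. Now (5) gives (b).

(c) Let $B_i=\{|X_l^{(i+1)}-X_l^{(i)}|\le\delta\sqrt n\}$. On $B_i$ the omitted factor is at most $2\sqrt n$, so $F_n(X_l)\le2F_n(y)R_i$. By (5) with $Y=\mathbf 1_{B_i}$, it suffices to show that $P_y(B_i)\le\delta$.

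The event $B_i$ confines $(S_l^{(i+1)}-S_l^{(i)})/\sqrt{2l}$ to an interval of length at most $2\delta$. Distribution functions converge uniformly in the central limit theorem. Therefore $P_y(B_i)\le2\delta/\sqrt{2\pi}+o(1)$ as $n\to\infty$, uniformly in $y$ and in $l\in[n/2,n]$. This is at most $\delta$ for large $n$. ∎

## 3. Finiteness and positivity of $V$

For $x\in W$, put $w_n=E_x[F_n(X_n);\tau>n]$. Then $0\le v_n\le w_n<\infty$ by Lemma 1(a).

Let $n\ge2$ and $m=\lfloor n/2\rfloor$, so that $F_n\le3^{p/2}F_m$. Apply the Markov property at time $m$ on the event $\{\tau>m\}$. Lemma 1(b) gives
$$
E_x[|\Delta(X_\tau)|;\,m<\tau\le n]\le Cn^{-\gamma}w_m. \tag{6}
$$
Lemma 1(c) with $l=n-m$ gives, for $n\ge N(\delta)$,
$$
E_x[F_n(X_n);\,\tau>n,\ d(X_n)\le\delta\sqrt n]\le C\delta^{1/r}w_m. \tag{7}
$$

**Lemma 2.** *For all $x\in W$ and $n\ge1$, we have $w_n\le CF_1(x)$.*

*Proof.* Fix $\delta$ so small that the coefficient $C\delta^{1/r}$ in (7) is at most $1/2$. Put $N=N(\delta)$ and $A=(1+1/\delta)^p$. For $n>N$ and $m=\lfloor n/2\rfloor$,
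$$
v_n\le v_m+Cn^{-\gamma}w_m,\qquad w_n\le\tfrac12w_m+Av_n.
$$
The first inequality follows from (2) and (6), and the second from (7) and (3).

Let $u_n=\max(w_n,2Av_n)$. The first inequality gives $2Av_n\le(1+C'n^{-\gamma})u_m$, with $C'=2AC$. By the second, $w_n$ is at most the average of $w_m$ and $2Av_n$, so it obeys the same bound. Thus
$$
u_n\le(1+C'n^{-\gamma})\,u_{\lfloor n/2\rfloor}\qquad(n>N).
$$
Iterate until the index is at most $N$. Each step at least halves the index, so
$$
\sup_{n\ge1}u_n\le\prod_{j\ge0}\big(1+C'2^{-j\gamma}\big)\cdot\max_{1\le n\le N}u_n.
$$
The product converges. For $n\le N$, Lemma 1(a) gives $u_n\le2Aw_n\le CF_N(x)\le CF_1(x)$. ∎

**Finiteness.** Since $P_x(\tau>n)\le n^{-p/2}w_n\to0$, the time $\tau$ is almost surely finite. Fix $n\ge1$. Use Lemma 1(b) on $\{\tau\le n\}$, and use (6) with Lemma 2 on each event $\{2^{j-1}n<\tau\le2^jn\}$. This gives
$$
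E_x|\Delta(X_\tau)|\le Cn^{-\gamma}F_n(x)+C\sum_{j\ge1}(2^jn)^{-\gamma}F_1(x)\le Cn^{-\gamma}F_n(x). \tag{8}
$$
So $V(x)$ is finite, and (2) shows that $V(x)=\lim_nv_n\ge0$.

**Positivity.** If $d(x)\ge\sqrt n$, then (8) and (3) give $|V(x)-\Delta(x)|\le Cn^{-\gamma}\Delta(x)$. Taking $n$ large, we find $L$ such that $V>0$ on $\{y\in W:d(y)>L\}$.

For any $x\in W$ and any $n$, the Markov property and (2) give
$$
E_x[V(X_n);\tau>n]=v_n-E_x[\Delta(X_\tau);\tau>n]=V(x). \tag{9}
$$
Since $V\ge0$, it suffices to find $n$ with $P_x(\tau>n,\ d(X_n)>L)>0$.

Choose $a<b$ in the support of $\xi$. The step $(a,\dots,a,b,\dots,b)$, with $i$ entries equal to $a$, lies in the support of $S_1$. It increases the $i$-th gap by $b-a$ and leaves the other gaps unchanged. A finite sequence of such steps leads from $x$ into $\{d>L\}$ without leaving $W$. These requirements are open conditions on the steps, so they hold with positive probability. Hence $V(x)>0$.

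## 4. The asymptotics

Call a function on $\mathbb R^k$ *antisymmetric* if it changes sign whenever two coordinates are exchanged. Put
$$
D=\prod_{j=1}^k\frac{\partial_j^{\,j-1}}{(j-1)!}.
$$
The next lemma is the classical remainder formula for polynomial interpolation, applied to one variable at a time.

**Lemma 3.** *Let $g:\mathbb R^k\to\mathbb R$ be smooth and antisymmetric. For each $y\in\mathbb R^k$ there is $\zeta\in\mathbb R^k$ with $|\zeta|_\infty\le|y|_\infty$ and*
$$
g(y)=\Delta(y)\,Dg(\zeta).
$$

*Proof.* We use induction on the number $k$ of variables, the case $k=1$ being trivial. We may assume that the $y_i$ are distinct, since otherwise both sides vanish.

The function $h(t)=g(y_1,\dots,y_{k-1},t)$ vanishes at $y_1,\dots,y_{k-1}$. Choose $c$ so that $h(t)-c\prod_{i<k}(t-y_i)$ also vanishes at $y_k$. This difference has $k$ zeros. By Rolle's theorem, its derivative of order $k-1$ vanishes at some $\zeta_k$ with $|\zeta_k|\le|y|_\infty$. Thus $c=h^{(k-1)}(\zeta_k)/(k-1)!$, that is,
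$$
g(y)=\prod_{i<k}(y_k-y_i)\cdot\frac{\partial_k^{\,k-1}g(y_1,\dots,y_{k-1},\zeta_k)}{(k-1)!}.
$$
With $\zeta_k$ held fixed, $\partial_k^{\,k-1}g(\,\cdot\,,\zeta_k)$ is a smooth antisymmetric function of $k-1$ variables. Apply the induction hypothesis to it. ∎

**Lemma 4.** *Let $f:\mathbb R^k\to\mathbb R$ be smooth and antisymmetric, and suppose that $f$ and each of its derivatives are bounded. Then for $x\in W$,*
$$
n^{p/2}E_x[f(X_n/\sqrt n);\tau>n]\longrightarrow V(x)\int_Wf\,d\mu.
$$

*Proof.* For $0\le j\le n$ and $y\in\mathbb R^k$, put $G_{n,j}(y)=n^{p/2}Ef\big((y+S_{n-j})/\sqrt n\big)$. By the Markov property at $\tau$,
$$
n^{p/2}E_x[f(X_n/\sqrt n);\tau>n]=G_{n,0}(x)-E_x[G_{n,\tau}(X_\tau);\tau\le n]. \tag{10}
$$

The function $g(z)=Ef(z+S_{n-j}/\sqrt n)$ is smooth and may be differentiated under the expectation. It is antisymmetric because the coordinates of $S_{n-j}$ are exchangeable. Apply Lemma 3 at the point $y/\sqrt n$. Since $\Delta$ is homogeneous of degree $p$,
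$$
G_{n,j}(y)=\Delta(y)\,E\big[Df(\zeta+S_{n-j}/\sqrt n)\big]
$$
for some nonrandom $\zeta=\zeta(n,j,y)$ with $|\zeta|_\infty\le|y|_\infty/\sqrt n$. This has two consequences:

- $|G_{n,j}(y)|\le\|Df\|_\infty|\Delta(y)|$ for all $n$, $j$ and $y$.
- For fixed $j$ and $y$, the central limit theorem gives $G_{n,j}(y)\to c_f\Delta(y)$, where $c_f=(2\pi)^{-k/2}\int_{\mathbb R^k}Df(z)e^{-|z|^2/2}dz$.

Since $\Delta(X_\tau)$ is integrable, dominated convergence shows that (10) tends to $c_f\big(\Delta(x)-E_x\Delta(X_\tau)\big)=c_fV(x)$.

It remains to identify $c_f$. The Hermite polynomial $H_j(t)=(-1)^je^{t^2/2}\frac{d^j}{dt^j}e^{-t^2/2}$ is monic of degree $j$. Integrate by parts, then split $\mathbb R^k$ into the $k!$ permuted copies of $W$ and use the antisymmetry of $f$:
$$
c_f=K\int_{\mathbb R^k}f(z)\prod_{j=1}^kH_{j-1}(z_j)\,e^{-|z|^2/2}dz=K\int_Wf(z)\det\big(H_{j-1}(z_i)\big)e^{-|z|^2/2}dz.
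$$
The determinant equals $\Delta(z)$, so $c_f=\int_Wf\,d\mu$. ∎

**End of the proof of the Theorem.** Let $s:\mathbb R\to[-1,1]$ be smooth and odd, with $s=1$ on $[1,\infty)$. For $\delta\in(0,1]$, put
$$
f_\delta(z)=\prod_{i<j}s\Big(\frac{z_j-z_i}{\delta}\Big).
$$
This function satisfies the hypotheses of Lemma 4. Moreover $|f_\delta|\le1$, and $f_\delta=1$ on $\{z\in W:d(z)\ge\delta\}$. For $n\ge N(\delta)$, the bound $n^{p/2}\le F_n$, inequality (7) and Lemma 2 give
$$
\begin{aligned}
n^{p/2}\Big|P_x(\tau>n)-E_x[f_\delta(X_n/\sqrt n);\tau>n]\Big|
&\le2n^{p/2}P_x\big(\tau>n,\ d(X_n)\le\delta\sqrt n\big)\\
&\le C\delta^{1/r}F_1(x).
\end{aligned}
$$
Let $n\to\infty$, using Lemma 4, and then let $\delta\to0$. By dominated convergence, $\int_Wf_\delta\,d\mu\to\mu(W)=\varkappa$. Hence
$$
n^{p/2}P_x(\tau>n)\longrightarrow\varkappa V(x).
$$
Together with Section 3, this proves the Theorem. ∎

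## 5. Two by-products

Neither remark is needed for the proof above.

**The conditional limit law.** Any $f\in C_c^\infty(W)$ extends antisymmetrically to a function covered by Lemma 4. Dividing by $n^{p/2}P_x(\tau>n)$ gives
$$
E_x[f(X_n/\sqrt n)\mid\tau>n]\to\varkappa^{-1}\int_Wf\,d\mu.
$$
Since $\mu/\varkappa$ is a probability measure on $W$, the conditional law of $X_n/\sqrt n$ converges weakly to it. This is the first assertion of the second theorem of [2].

**Finite variance alone is not enough when $k=3$.** It is suggested in [2] that two moments might suffice for three walks. In fact the conclusions of the Theorem force $E[\xi^2\log(1+|\xi|)]<\infty$. A similar phenomenon for a planar cone is shown in [5].

Let $k=3$ and assume only that $E\xi=0$ and $E\xi^2=1$. Suppose that $E_x|\Delta(X_\tau)|<\infty$ and $V(x)>0$ for some $x\in W$. The proof of Lemma 4 still applies. With $U=\{z\in W:d(z)>1,\ |z|_\infty<3\}$, it gives
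$$
P_x(\tau>n,\ X_n\in\sqrt n\,U)\ge cn^{-3/2}
$$
for some $c>0$ and all large $n$. On this event, suppose that $|\xi_{n+1}^{(2)}|>13\sqrt n$ and that the other two walks move by at most $\sqrt n/2$ at time $n+1$. Then $\tau=n+1$ and $|\Delta(X_\tau)|\ge\frac14\sqrt n\,(\xi_{n+1}^{(2)})^2$. Summing over $n$ shows that
$$
\sum_{n\ge1}n^{-1}E\big[\xi^2;|\xi|>13\sqrt n\big]<\infty,
$$
which is equivalent to $E[\xi^2\log(1+|\xi|)]<\infty$.

## References

[1] P. Eichelsbacher and W. König, Ordered random walks, *Electron. J. Probab.* 13 (2008), 1307–1336.

[2] D. Denisov and V. Wachtel, Conditional limit theorems for ordered random walks, *Electron. J. Probab.* 15 (2010), 292–322. arXiv:0907.2854.

[3] D. Denisov and V. Wachtel, Random walks in cones, *Ann. Probab.* 43 (2015), 992–1044.

[4] D. Denisov and V. Wachtel, Alternative constructions of a harmonic function for a random walk in a cone, *Electron. J. Probab.* 24 (2019). arXiv:1805.01437.

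[5] D. Denisov and V. Wachtel, Random walks in cones revisited, *Ann. Inst. H. Poincaré Probab. Statist.* 60 (2024). arXiv:2112.10244.

[6] D. Denisov, W. FitzGerald and V. Wachtel, Ordered random walks and the Airy line ensemble, arXiv:2411.17827.

[7] D. Denisov, W. FitzGerald and K. Zhang, Random walks in Weyl chambers, arXiv:2510.22808.

[8] D. Denisov and V. Wachtel, Fluctuations of discrete-time random walks, arXiv:2602.18081.

[9] W. König, N. O'Connell and S. Roch, Non-colliding random walks, tandem queues, and discrete orthogonal polynomial ensembles, *Electron. J. Probab.* 7 (2002), 1–24.
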